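\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{nota}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Par}{\mathcal{P}}
\DeclareMathOperator{\co}{\mathsf{co}}
\DeclareMathOperator{\dist}{dist}

\title{Compensated Convexity and Interpolation of Contour Lines:\\
A Short Proof of the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhang, Crooks and Orlando that the average compensated convex approximation of a function sampled on finitely many level sets $(i)$ interpolates the data, $(ii)$ stays between consecutive levels and $(iii)$ is constant below the lowest level. All three assertions follow from one inequality, proved by adding a constant to a paraboloid. The conditions on the parameters are weaker than the original ones. We also show that $(ii)$ and $(iii)$, as originally stated, can fail on unbounded regions, and that our proof covers every region on which they are true. A brief derivation of the formula for scattered data on a Delaunay cell is included.
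\end{abstract}

\noindent\textbf{Key words.} compensated convex transforms, contour lines, interpolation, maximum principle, proximal hull, scattered data

\smallskip
\noindent\textbf{AMS subject classifications.} 52A41, 41A05, 49J52

\section{Introduction}

The subject of this paper is the level set theorem of Zhang, Crooks and Orlando \cite[Theorem 3.1]{ZCO18}, which describes the surface that compensated convex transforms reconstruct from finitely many contour lines.

\medskip\noindent
A method for interpolating contour lines should reproduce the given heights and should not overshoot them between two neighbouring lines. For methods based on elliptic equations, such as those of \cite{CMS98,ACGR02}, the second property comes from a comparison principle. The method introduced in \cite{ZCO16} instead takes the mean of a lower and an upper compensated convex transform \cite{Zha08}. Each transform on its own can be very far from the data, so the absence of overshoot depends on a cancellation between the two.

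\medskip\noindent
The only earlier proof of this cancellation that we know is the one in \cite[Section 8]{ZCO18}. There the data are placed between two auxiliary samples, each constant on a pair of neighbouring level sets. For each sample one takes supporting planes of two convex envelopes. Their contact sets are confined first to the sample set, by an appeal to \cite[Proposition 3.3]{ZCO16}, and then to the two level sets, by an argument by contradiction. Finally the Carath\'eodory representations of the envelopes are compared. The interpolation property and the region below the lowest level are treated separately.

\medskip\noindent
Here we compare the two transforms directly. To show that their mean is at least $a$ at $x_0$, we take any paraboloid lying below the negative of the data and add $2a$ to it. Either the result is at most $a$ at $x_0$, or it exceeds $a$ on a ball containing no sample point, and then it lies below the data. No auxiliary samples, contact sets or Carath\'eodory representations are needed. From convex analysis we use only that a finite convex function is the supremum of its affine minorants.

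\medskip\noindent
Several ingredients are known. The description of the transforms by paraboloids is given in \cite[Eq.~(1.4)]{ZOC15} and identifies the lower transform with the proximal hull \cite[Example 1.44]{RW98}; see the survey \cite{OCZ20} for its history. The use of the intermediate value theorem to keep distant level sets away, and the test function centred at $x_0$, are taken from \cite{ZCO18}. Zhong \cite[Lemma 4.1]{Zho26} uses the connectedness of superlevel sets of paraboloids for a different purpose, namely to show that sup-convolution preserves the maximum principle. Our contribution is the comparison of the two transforms in Lemma \ref{Lem.Main}.

\medskip\noindent
We now fix the definitions. For a bounded function $h:\R^n\to\R$ and $\lambda>0$, the lower and upper transforms of \cite{Zha08} are
\begin{equation}\label{Eq.Tr}
 C^l_\lambda(h)=\co[h+\lambda|\cdot|^2]-\lambda|\cdot|^2,
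 \qquad C^u_\lambda(h)=-C^l_\lambda(-h),
\end{equation}
where $\co[\,\cdot\,]$ is the largest convex minorant. Let $K\subset\R^n$ be non-empty and compact, let $g:K\to\R$ be bounded and let $M>0$. We write $g^{M}$ and $g^{-M}$ for the extensions of $g$ that equal $M$ and $-M$, respectively, on $\R^n\setminus K$.

\begin{defi}[See \cite{ZCO16}]
The \textbf{average approximation} of $g$ is
\[
 A^M_\lambda(g)=\tfrac12\big(C^l_\lambda(g^M)+C^u_\lambda(g^{-M})\big).
\]
\end{defi}

\noindent
Section \ref{Sec.Not} rewrites this definition in terms of paraboloids. Section \ref{Sec.LS} states the level set theorem and the lemma behind it. It also identifies a proviso on unbounded regions that is missing from the original statement. Section \ref{Sec.SD} deals with scattered data, and Section \ref{Sec.Ex} gives two examples in which the statement without the proviso is false. All the results are proved in Section \ref{Sec.Pf}.

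\section{Notation and Preliminaries}\label{Sec.Not}

We denote by $B(y;r)$ the open ball with centre $y$ and radius $r$, by $\partial E$ and $\co[E]$ the boundary and the convex hull of a set $E$, and by $\dist(z;E)$ the distance from $z$ to $E$. Throughout, $\lambda,M>0$, the set $K$ is non-empty and compact with diameter $d_K$, and $f_K$ is the restriction of a function $f$ to $K$. We shall use the fact that a connected set which meets $E$ and misses $\partial E$ is contained in $E$.

\begin{defi}
A point is \textbf{enclosed} by $K$ if it belongs to $K$ or to a bounded connected component of $\R^n\setminus K$.
\end{defi}

\noindent
For $g:K\to\R$ with $|g|\le M$, let $\Par(g)$ be the family of paraboloids
\[
 q(x)=c-\lambda|x-y|^2\qquad(c\in\R,\ y\in\R^n)
\]
such that $q\le g$ on $K$ and $q\le M$ on $\R^n$. Put
\[
 T(g)(x)=\sup\{q(x):\ q\in\Par(g)\}.
\]
The known description of the transforms then takes the following form.

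\begin{prop}\label{Prp.Par}
If $|g|\le M$ on $K$, then $C^l_\lambda(g^M)=T(g)$ and $C^u_\lambda(g^{-M})=-T(-g)$. Hence
\begin{equation}\label{Eq.A}
 2A^M_\lambda(g)=T(g)-T(-g)\qquad\text{and}\qquad A^M_\lambda(-g)=-A^M_\lambda(g).
\end{equation}
\end{prop}

\section{Level Set Approximations}\label{Sec.LS}

For a continuous $f:\R^n\to\R$ and $a\in\R$, write $\Gamma_a=\{f=a\}$ and $V_a=\{f\le a\}$. The level set theorem reads as follows.

\begin{teo}\label{Thm.LS}
Let $f:\R^n\to\R$ be continuous and let $a_0<\dots<a_m$, $m\ge1$, be values of $f$ whose level sets are compact. Set $K=\bigcup_{i=0}^m\Gamma_{a_i}$ and $\delta_0=\min_{i\ne j}\dist(\Gamma_{a_i},\Gamma_{a_j})>0$, and assume that
\begin{equation}\label{Eq.Param}
 \lambda\ge\frac{a_m-a_0}{\delta_0^2},\qquad M\ge\frac{\lambda d_K^2}{4}+\max_K|f|.
\end{equation}
\begin{itemize}
\item[(i)] If $x_0\in\Gamma_{a_i}$, then $A^M_\lambda(f_K)(x_0)=a_i$.
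\item[(ii)] If $a_i\le f(x_0)\le a_{i+1}$, then
\begin{equation}\label{Eq.Max}
 a_i\le A^M_\lambda(f_K)(x_0)\le a_{i+1},
\end{equation}
provided that $x_0$ is enclosed by $K$ or $a_i\le0\le a_{i+1}$.
\item[(iii)] If $x_0\in V_{a_0}$, then $A^M_\lambda(f_K)(x_0)=a_0$, provided that $x_0$ is enclosed by $K$ or $a_0=0$.
\end{itemize}
\end{teo}

\noindent
The assumptions in \cite[Theorem 3.1]{ZCO18} are $\lambda>(a_m-a_0)/\delta_0^2$ and $M>\lambda d_K^2+\max_K|f|$, which imply \eqref{Eq.Param}. Parts $(ii)$ and $(iii)$ are stated there without provisos, that is, on the whole of $W_i=\{a_i\le f\le a_{i+1}\}$ and of $V_{a_0}$. The next result shows that Theorem \ref{Thm.LS} gives each of those assertions whenever it is true.

\begin{coro}\label{Cor.Iff}
Under the assumptions of Theorem \ref{Thm.LS},
\begin{itemize}
\item[(a)] \eqref{Eq.Max} holds for all $x_0\in W_i$ if and only if $W_i$ is bounded or $a_i\le0\le a_{i+1}$;
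\item[(b)] $A^M_\lambda(f_K)=a_0$ on all of $V_{a_0}$ if and only if $V_{a_0}$ is bounded or $a_0=0$.
\end{itemize}
In particular, no proviso is needed if $V_{a_m}$ is bounded, for instance if $f(x)\to+\infty$ as $|x|\to\infty$.
\end{coro}

\noindent
Theorem \ref{Thm.LS} rests on the following one-sided bound, which holds for arbitrary compact sample sets.

\begin{lema}\label{Lem.Main}
Let $g:K\to\R$ satisfy $|g|\le M$, let $E\subset\R^n$ be closed with $\partial E\subset K$, and let $x_0\in E$. Suppose that $a\in\R$ satisfies
\begin{equation}\label{Eq.H}
 g(z)\ge a-\lambda\dist^2(z;E)\qquad\text{for all }z\in K.
\end{equation}
Suppose also that either $a\le0$, or $x_0$ is enclosed by $K$ and $a+\lambda d_K^2/4\le M$. Then $A^M_\lambda(g)(x_0)\ge a$.
\end{lema}

\begin{nota}\label{Rmk.Ext}
The proof of Theorem \ref{Thm.LS} gives two extensions, which are verified in Section \ref{Sec.Pf}.
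\begin{itemize}
\item[(a)] Only neighbouring levels matter for the choice of $\lambda$. It is enough that
\[
 \lambda\ge\max_{0\le k<m}\frac{a_{k+1}-a_k}{\dist^2(\Gamma_{a_k},\Gamma_{a_{k+1}})}.
\]
\item[(b)] If the data are extended by $\pm\infty$ in place of $\pm M$, then $(i)$--$(iii)$ hold for all $x_0\in\co[K]$ without provisos.
\end{itemize}
\end{nota}

\section{Scattered Data Approximations}\label{Sec.SD}

Proposition \ref{Prp.Par} also gives the structure theorems for finite samples \cite[Theorems 4.5 and 4.11]{ZCO18} in a single step. This section is independent of Section \ref{Sec.LS}.

\medskip\noindent
Let $K$ be finite and let $f_K:K\to\R$ satisfy $|f_K|\le A_0$. Consider a Delaunay cell $\co[S]$: thus $S=K\cap\partial B(y;r)$ for a ball $B(y;r)$ that misses $K$, and $\co[S]$ has non-empty interior. Choose $\sigma>0$ such that $|z-y|\ge r+\sigma$ for all $z\in K\setminus S$. For $x\in\co[S]$, let $p_-(x)$ and $p_+(x)$ be the minimum and the maximum of $\sum_{s\in S}t_sf_K(s)$ over all convex combinations $x=\sum_{s\in S}t_ss$.

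\medskip\noindent
A finitely generated convex function is polyhedral \cite[Corollary 19.1.2]{Roc70}. So on $\co[S]$ the function $p_-$ is the maximum of its finitely many \emph{affine pieces}, the affine functions that agree with it on some non-empty open set. Likewise $p_+$ is the minimum of its affine pieces. Let $G$ bound the norms of the gradients of all these pieces. The constant $C_sL$ of \cite{ZCO18} is such a bound.

\begin{teo}\label{Thm.SD}
Put $w(x)=\lambda(r^2-|x-y|^2)$. If
\[
 \lambda\ge\frac{2A_0}{\sigma(2r+\sigma)}+\frac{G}{\sigma},\qquad
 M\ge\lambda r^2+Gr+A_0+\frac{G^2}{4\lambda},
\]
then on $\co[S]$ we have
\[
 C^l_\lambda(f_K^M)=p_-+w,\qquad C^u_\lambda(f_K^{-M})=p_+-w,\qquad
 A^M_\lambda(f_K)=\tfrac12(p_-+p_+).
\]
\end{teo}

\begin{nota}
If $\co[S]$ is a simplex, then $p_-=p_+$ is the affine interpolant. The theorem reflects the classical relation between Delaunay cells and points lifted to a paraboloid \cite{ES86}. The estimate in its proof is that of \cite{ZCO18}, and we claim only a shorter arrangement of it.
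\end{nota}

\section{Prototype Models}\label{Sec.Ex}

Both examples below satisfy all the hypotheses of \cite[Theorem 3.1]{ZCO18}.

\begin{ex}
Take $f(x)=-|x|^2$, $a_0=-4$, $a_1=-1$, $\lambda>3$ and $M>16\lambda+4$. The set $V_{a_0}=\{|x|\ge2\}$ is unbounded. By \eqref{Eq.Far} below, $A^M_\lambda(f_K)(x)=0\ne a_0$ for large $|x|$.
\end{ex}

\begin{ex}
Restricting attention to $\co[K]$ does not remove the need for a proviso. In $\R^2$, with $\varepsilon=1/10$, let
\[
 \Gamma_1=\{(-1,0),(1,0),(0,\varepsilon)\},\quad \Gamma_2=\{(0,2)\},\quad
 f=1+\frac{\dist(\cdot\,;\Gamma_1)}{\dist(\cdot\,;\Gamma_1)+\dist(\cdot\,;\Gamma_2)}.
\]
Then $1\le f\le2$, and $\Gamma_1$, $\Gamma_2$ are the level sets of $f$ for $a_0=1$, $a_1=2$. Since $\delta_0=1.9$ and $d_K^2=5$, we may take $\lambda=1$ and $M=8$. The origin lies in $\co[K]$.

Let $q=c-|\cdot-y|^2\in\Par(f_K)$ and $t=|y|$. Then $c\le8$, and $q(0,\varepsilon)\le1$ gives $c\le1+(t+\varepsilon)^2$. Hence
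\[
 q(0,0)\le\min\{8-t^2,\ 1+2\varepsilon t+\varepsilon^2\}\le1+2\sqrt7\,\varepsilon-\varepsilon^2,
\]
because the first expression decreases in $t$, the second increases, and they agree at $t=\sqrt7-\varepsilon$. On the other hand, the paraboloid $8-|\cdot-(0,\varepsilon-3)|^2$ takes the values $-1.41$ at $(\pm1,0)$, $-1$ at $(0,\varepsilon)$ and $-16.01$ at $(0,2)$. It therefore belongs to $\Par(-f_K)$, and its value at the origin is $-1+6\varepsilon-\varepsilon^2$. By \eqref{Eq.A},
\[
 A^M_\lambda(f_K)(0,0)\le1-(3-\sqrt7)\,\varepsilon<a_0 .
\]
\end{ex}

\section{Proofs of the Main Results}\label{Sec.Pf}

The first three proofs below form the complete argument for the level set theorem.

\begin{proof}[Proof of Proposition \ref{Prp.Par}]
The convex function $\co[g^M+\lambda|\cdot|^2]$ is finite, so it is the supremum of its affine minorants $\ell$. These are exactly the affine minorants of $g^M+\lambda|\cdot|^2$. Completing the square, we see that the functions $\ell-\lambda|\cdot|^2$ are exactly the paraboloids $q=c-\lambda|\cdot-y|^2$ with $q\le g^M$. As $g\le M$, the last condition means that $q\in\Par(g)$. Thus $C^l_\lambda(g^M)=T(g)$. The rest follows from \eqref{Eq.Tr} and $-(g^{-M})=(-g)^M$.
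\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem.Main}]
Take any $q\in\Par(-g)$ and put $p=q+2a$. By \eqref{Eq.A}, it suffices to show that $p(x_0)\le T(g)(x_0)$.

Since $a\le M$ and $x_0\in E$, condition \eqref{Eq.H} gives $a-\lambda|\cdot-x_0|^2\in\Par(g)$, so $T(g)(x_0)\ge a$. We may therefore assume that $p(x_0)>a$, and we shall show that then $p\in\Par(g)$. Write
\[
 p(x)=a+\lambda\big(r^2-|x-y|^2\big),\quad r>0,\qquad\text{so that}\qquad
 x_0\in B:=B(y;r)=\{p>a\}.
\]

On $K\cap E$ we have $g\ge a$, hence $p\le2a-g\le a$. Thus $B$ misses $K\cap E$, which contains $\partial E$. Since $B$ is connected and contains $x_0\in E$, we get $B\subset E$, and consequently $B\cap K=\varnothing$. For every $z\in K$ it follows that
\[
 |z-y|=r+\dist(z;B)\ge r+\dist(z;E),
\]
and so $p(z)\le a-\lambda\dist^2(z;E)\le g(z)$.

It remains to check that $p\le M$. If $a\le0$, then $p\le q\le M$. Otherwise $x_0$ is enclosed, so $B$ lies in a bounded component of $\R^n\setminus K$. A line through $y$ then meets $K$ on both sides of $B$. Hence $2r\le d_K$ and $p\le a+\lambda r^2\le M$.
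\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.LS}]
We apply Lemma \ref{Lem.Main} with $g=f_K$, $a=a_i$ and $E=\{f\ge a_i\}$. Here $\partial E\subset\Gamma_{a_i}\subset K$, and $a_i+\lambda d_K^2/4\le M$ by \eqref{Eq.Param}. Condition \eqref{Eq.H} is clear for $z\in K\cap E$. If $z\in K\setminus E$, then $z\in\Gamma_{a_j}$ for some $j<i$, and every segment from $z$ to $E$ meets $\Gamma_{a_i}$ by the intermediate value theorem. So
\[
 \lambda\dist^2(z;E)\ge\lambda\delta_0^2\ge a_m-a_0\ge a_i-f(z),
\]
which is \eqref{Eq.H}. The lemma gives the first of the implications
\begin{align}
 f(x_0)\ge a_i\ &\Longrightarrow\ A^M_\lambda(f_K)(x_0)\ge a_i
   &&\text{if $x_0$ is enclosed or $a_i\le0$},\label{Eq.Low}\\
 f(x_0)\le a_i\ &\Longrightarrow\ A^M_\lambda(f_K)(x_0)\le a_i
   &&\text{if $x_0$ is enclosed or $a_i\ge0$}.\label{Eq.Up}
\end{align}
By \eqref{Eq.A}, the second is the first applied to $-f$ and the levels $-a_m<\dots<-a_0$.

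Points of $K$ are enclosed, so \eqref{Eq.Low} and \eqref{Eq.Up} give $(i)$. Part $(ii)$ is \eqref{Eq.Low} for $a_i$ together with \eqref{Eq.Up} for $a_{i+1}$. In $(iii)$, the upper bound is \eqref{Eq.Up} for $a_0$. The lower bound is the lemma with $E=\R^n$ and $a=a_0$, for which \eqref{Eq.H} says only that $f_K\ge a_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.Iff}]
Let $W$ be $W_i$ or $V_{a_0}$. Since $\partial W\subset K$, a component of $\R^n\setminus K$ that meets $W$ lies in $W$. So if $W$ is bounded, all its points are enclosed. Sufficiency now follows from Theorem \ref{Thm.LS}.

If $\lambda\dist^2(x;K)\ge2M$, then $M-\lambda|\cdot-x|^2$ belongs to both $\Par(f_K)$ and $\Par(-f_K)$, whence $T(f_K)(x)=T(-f_K)(x)=M$. Thus
\begin{equation}\label{Eq.Far}
 A^M_\lambda(f_K)(x)=0\qquad\text{whenever }\dist(x;K)\ge\sqrt{2M/\lambda}.
\end{equation}
An unbounded $W$ contains such points, which proves necessity.
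\end{proof}

\begin{proof}[Proof of Remark \ref{Rmk.Ext}]
$(a)$: The lower bound on $\lambda$ was used only to check \eqref{Eq.H} for $z\in\Gamma_{a_j}$, $j<i$. Along a segment from $z$ to $E=\{f\ge a_i\}$, the first visits to $\Gamma_{a_{j+1}},\dots,\Gamma_{a_i}$ occur in this order. Hence
\[
 \lambda\dist^2(z;E)\ge\lambda\sum_{k=j}^{i-1}\dist^2(\Gamma_{a_k},\Gamma_{a_{k+1}})\ge a_i-a_j .
\]

$(b)$: Let $g=\pm f_K$. The epigraph of $g^{+\infty}+\lambda|\cdot|^2$ is the sum of a compact graph and a vertical half-line, so its convex hull is closed. The convex envelope is therefore lower semicontinuous, and is finite exactly on $\co[K]$. Such a convex function is again the supremum of its affine minorants \cite[Theorem 12.1]{Roc70}. So \eqref{Eq.A} holds on $\co[K]$ once the constraint $q\le M$ is deleted from the definition of $\Par(g)$. The provisos were used only to check that constraint.
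\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.SD}]
Replacing $f_K$ by $-f_K$ turns $p_-$ into $-p_+$. By Proposition \ref{Prp.Par}, it is thus enough to show that $T(f_K)=p_-+w$ on $\co[S]$.

If $q\in\Par(f_K)$, then $q-w$ is affine, and $q-w\le f_K$ on $S$ because $w$ vanishes there. Taking convex combinations gives $q-w\le p_-$ on $\co[S]$. Hence $T(f_K)\le p_-+w$ there.

For the reverse inequality, we show that $\ell+w\in\Par(f_K)$ for every affine piece $\ell$ of $p_-$. On $S$ we have $\ell+w=\ell\le p_-\le f_K$. Let $z\in\R^n$ and $t=|z-y|$. Comparison with any point of $S$ gives $\ell(z)\le A_0+G(t+r)$, so
\[
 (\ell+w)(z)\le A_0-(t+r)\big(\lambda(t-r)-G\big).
\]
The maximum of the right-hand side over $t$ is $A_0+\lambda r^2+Gr+G^2/(4\lambda)\le M$. If $z\in K\setminus S$, then $t\ge r+\sigma$, and the right-hand side is at most $A_0-(2r+\sigma)(\lambda\sigma-G)\le-A_0\le f_K(z)$.
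\end{proof}

\end{document}
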